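\documentclass[11pt]{amsart}
\usepackage[text={450pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\a}{\mathbf{a}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The thermodynamic limit through box sums]{A short proof of convergence to the thermodynamic limit for random-field random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a uniformly convex gradient interface in an independent, symmetric random field of unit variance. Dario showed that, with zero boundary conditions, the law of the gradient has a thermodynamic limit for $d\geq4$ and the law of the surface has one for $d\geq5$, both at a polynomial rate.

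We prove the two theorems by one short argument. It estimates only sums of heights over boxes, which can be done by elementary means. These sums control the difference of two coupled surfaces pointwise, because the difference solves a parabolic equation. The only non-elementary input is the classical De Giorgi--Nash--Moser oscillation estimate. For the heights, we obtain the optimal rate up to a logarithmic factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Description of the model and main results}
The random-field $\nabla\phi$-model describes an elastic interface which is pushed up or down by a frozen random force at each site. Fix $\lambda>0$ and an even potential $V\in C^2(\R)$ with
\[
0<c_-\leq V''\leq c_+<\infty .
\]
For a finite set $\Lambda\subseteq\Zd$ and an external field $\eta:\Zd\to\R$, the energy of $\phi\in\Omega:=\R^{\Zd}$ is
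\[
H^\eta_\Lambda(\phi):=\sum_{\{x,y\}\cap\Lambda\neq\emptyset}V(\phi(x)-\phi(y))-\lambda\sum_{x\in\Lambda}\eta(x)\phi(x),
\]
where the first sum runs over nearest-neighbour edges. (Summing over ordered pairs only replaces $V$ by $2V$.) The Gibbs measure with boundary condition $\psi\in\Omega$ is the probability measure
\[
\mu^{\eta,\psi}_\Lambda(d\phi)\propto e^{-H^\eta_\Lambda(\phi)}\prod_{x\in\Lambda}d\phi(x)\prod_{x\notin\Lambda}\delta_{\psi(x)}(d\phi(x)),
\]
and we write $\mu^\eta_\Lambda:=\mu^{\eta,0}_\Lambda$. Throughout, we assume that
\begin{equation}\label{e.ass}
\text{the variables $\eta(x)$, $x\in\Zd$, are independent and symmetric, with $\E[\eta(x)^2]=1$.}
\end{equation}
They need not be identically distributed.

Let $\Lambda_L:=[-L,L]^d\cap\Zd$, and let $E(\Lambda)$ be the set of edges with both endpoints in $\Lambda$. For an oriented edge $e=(x,y)$, set $\nabla\phi(e):=\phi(y)-\phi(x)$. Let $\X:=\{\nabla\phi:\phi\in\Omega\}$, and let $\mu^\eta_{\Lambda,\nabla}$ be the law of $\nabla\phi$ under $\mu^\eta_\Lambda$. The spaces $C_b(\Omega)$ and $C_b(\X)$ consist of the bounded continuous functions of finitely many coordinates, and weak convergence is tested against them. The shift $\tau_y\phi:=\phi(\cdot-y)$ acts in the same way on gradients and on external fields.

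We give a new proof of the two theorems of Dario~\cite{D}, in the following form.

\begin{theorem}[Gradient Gibbs states in $d\geq4$]\label{t.grad}
Let $d\geq4$ and assume~\eqref{e.ass}. For almost every $\eta$, the measures $\mu^\eta_{\Lambda_L,\nabla}$ converge weakly as $L\to\infty$ to a probability measure $\mu^\eta_\nabla$ on $\X$. Moreover:
\begin{itemize}
\item \emph{Quantitative convergence:} There are $\beta=\beta(d,c_-,c_+)>0$ and $C=C(d,c_-,c_+,\lambda)$ such that, for each $L\geq1$, some coupling $\kappa^\eta$ of $\mu^\eta_{\Lambda_L,\nabla}$ and $\mu^\eta_\nabla$ satisfies
\begin{equation}\label{e.rate1}
\E\left[\int\max_{e\in E(\Lambda_{L/2})}|\chi(e)-\chi'(e)|^2\,\kappa^\eta(d\chi,d\chi')\right]\leq CL^{4-d-\beta}.
\end{equation}
\item \emph{Translation covariance:} For almost every $\eta$ and all $y\in\Zd$, $\mu_\nabla^{\tau_y\eta}=(\tau_y)_*\mu^\eta_\nabla$.
\item \emph{DLR equation:} For almost every $\eta$, all finite $\Lambda\subseteq\Zd$ and all $f\in C_b(\X)$,
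\[
\int\mu^\eta_\nabla(d\chi)\int f(\nabla\phi)\,\mu_\Lambda^{\eta,\psi(\chi)}(d\phi)=\int f\,d\mu^\eta_\nabla,
\]
where $\psi(\chi)$ is any surface with gradient $\chi$.
\end{itemize}
\end{theorem}

\begin{theorem}[Gibbs states in $d\geq5$]\label{t.height}
Let $d\geq5$ and assume~\eqref{e.ass}. For almost every $\eta$, the measures $\mu^\eta_{\Lambda_L}$ converge weakly as $L\to\infty$ to a probability measure $\mu^\eta$ on $\Omega$. Moreover:
\begin{itemize}
\item \emph{Quantitative convergence:} There is $C=C(d,c_-,c_+,\lambda)$ such that, for each $L\geq1$, some coupling $\kappa^\eta$ of $\mu^\eta_{\Lambda_L}$ and $\mu^\eta$ satisfies
\begin{equation}\label{e.rate2}
\E\left[\int\max_{x\in\Lambda_{L/2}}|\phi(x)-\phi'(x)|^2\,\kappa^\eta(d\phi,d\phi')\right]\leq CL^{4-d}\ln^3(2L).
\end{equation}
\item \emph{Translation covariance:} For almost every $\eta$ and all $y\in\Zd$, $\mu^{\tau_y\eta}=(\tau_y)_*\mu^\eta$.
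\item \emph{DLR equation:} For almost every $\eta$, all finite $\Lambda\subseteq\Zd$ and all $f\in C_b(\Omega)$,
\[
\int\mu^\eta(d\psi)\int f\,d\mu^{\eta,\psi}_\Lambda=\int f\,d\mu^\eta .
\]
\end{itemize}
\end{theorem}

In~\cite{D} both rates are $CL^{-\alpha}$ for a small $\alpha>0$, and the heights are compared one site at a time. The power of $L$ in~\eqref{e.rate2} cannot be improved. Indeed, for $V(t)=t^2/2$ the thermal mean of $\phi(0)$ is $\lambda\sum_zG_{\Lambda_L}(0,z)\eta(z)$, where $G$ is the Green's function. Comparing means shows that the left side of~\eqref{e.rate2} is then at least $\lambda^2\sum_{z\notin\Lambda_L}G_{\Zd}(0,z)^2\geq cL^{4-d}$. As in~\cite{D}, we do not treat gradients in $d=3$.

\subsection{Related results}

\subsubsection{Random surfaces without disorder}
Funaki and Spohn~\cite{FS} classified the ergodic gradient Gibbs measures by running two Langevin dynamics with the same noise. The regularity theory of Nash~\cite{Nash} and Moser~\cite{Moser} was applied to the model in~\cite{NS,GOS,DD}. Miller~\cite{Mil} used both tools to compare different boundary conditions in two dimensions.

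\subsubsection{Disordered random surfaces}
Van Enter and K\"ulske~\cite{EK} showed that a random field destroys the translation-covariant gradient Gibbs measures in $d=2$. For $d\geq3$, Cotar and K\"ulske established existence~\cite{CK12} and uniqueness results~\cite{CK15}, and raised the question of convergence. Dario, Harel and Peled~\cite{DHP} found the order of the height fluctuations in every dimension.

The closest work is~\cite{D}. From it we keep the idea of applying parabolic regularity to the difference of two dynamics in different boxes. That proof bounds the difference by the individual heights. It therefore needs the fluctuation theorem of~\cite{DHP}, which rests on the Nash--Aronson estimate, as well as the Brascamp--Lieb inequality and the parabolic mean value inequality. Its second theorem takes a further argument, based on the decay of thermal covariances, a covariance inequality for the disorder and the Neumann Green's function. The limits are constructed in Wasserstein spaces. None of these ingredients is used here.

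\subsection{Strategy of the proofs}
We replace individual heights by their sums over boxes. Up to logarithms, the argument is as follows for domains of size $L$.

A unit change of $\eta$ at one site moves the surface by at most $L^2$ in $\ell^1$. This uses only the maximum principle and the Poincar\'e inequality. Since the field has about $L^d$ independent signs, all box sums are at most $L^{2+d/2}$.

For a single height this bound is very poor. However, the difference $w$ of two coupled surfaces solves a parabolic equation, so a large value of $w$ forces a large box sum. We show that $w$ is at most $L^{-d}$ times its largest box sum. Hence $|w|\lesssim L^{2-d/2}$, which gives Theorem~\ref{t.height}. H\"older continuity gains a factor $L^{-\beta}$ for $\nabla w$, which gives Theorem~\ref{t.grad}. The bounds hold for all domains of a given scale at once, and this yields almost sure convergence along the whole sequence of side lengths.

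Several of the devices are borrowed. Coupling dynamics with different fields and then applying a concentration inequality is the method of~\cite{DHP}. Exponential moments are bounded by tilting, as is usual for these models (see~\cite{DGI}). The weighted maximum in Lemma~\ref{l.point} is a standard device in interior estimates (see~\cite{GT}).

\subsection{Organisation of the article}
Section~\ref{s.prelim} lists the results we quote. Section~\ref{s.coupling} proves the coupling estimate, and Section~\ref{s.proofs} deduces the two theorems.

\subsection{Convention for constants}
The positive constants $C$ and $c$ depend only on $d,c_-,c_+,\lambda$, and their values may change between occurrences.

\section{Notation and preliminary results}\label{s.prelim}

\subsection{Notation}
A \emph{box} is a set $x+\Lambda_r$ with $x\in\Zd$ and $r\geq0$ an integer. In particular, single sites are boxes. For an integer $L\geq1$, let $\B_L$ be the family of boxes $\Lambda$ with $\Lambda_L\subseteq\Lambda\subseteq\Lambda_{4L}$, and set
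\[
[u]_L:=\max_{\text{boxes }D\subseteq\Lambda_L}\Big|\sum_{x\in D}u(x)\Big| .
\]
We write $\|\cdot\|_p$ for the norm of $\ell^p(\Zd)$ and $\langle\cdot\rangle_\mu$ for expectation under $\mu$.

For $z=(t,x)$ let $Q_r(z):=[t-r^2,t]\times(x+\Lambda_r)$, and let $Q_r:=Q_r(0,0)$. Note that $Q_R(z)\subseteq Q_{r+R}$ when $z\in Q_r$. An \emph{environment} is a function $\a(t,e)\in[c_-,c_+]$ of time and of an unoriented edge, continuous in time. A function $w$ is \emph{caloric} in a cylinder if, for some environment, it satisfies there
\[
\partial_tw(t,x)=\nabla\cdot\a\nabla w(t,x):=\sum_{y\sim x}\a(t,\{x,y\})\,(w(t,y)-w(t,x)).
\]

\subsection{Preliminary results}

\subsubsection{Langevin dynamics}
Let $(B_t(x))_{t\in\R}$, $x\in\Zd$, be independent two-sided Brownian motions, independent of $\eta$. The Langevin dynamics in $\Lambda$ vanishes outside $\Lambda$ and solves
\begin{equation}\label{e.sde}
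d\phi_t(x)=\sum_{y\sim x}V'(\phi_t(y)-\phi_t(x))\,dt+\lambda\eta(x)\,dt+\sqrt2\,dB_t(x),\qquad x\in\Lambda .
\end{equation}
The drift is $-\partial H^\eta_\Lambda/\partial\phi(x)$ and is globally Lipschitz. So solutions exist and are unique, and $\mu^\eta_\Lambda$ is invariant.

Suppose that $\phi$ and $\phi'$ solve~\eqref{e.sde} with the same Brownian motions, for the data $(\Lambda,\eta)$ and $(\Lambda',\eta')$. The noise cancels in $w:=\phi-\phi'$, and
\begin{equation}\label{e.diff}
\partial_tw=\nabla\cdot\a\nabla w+\lambda(\eta-\eta')\qquad\text{in }\Lambda\cap\Lambda',
\end{equation}
with the environment $\a(t,e):=\int_0^1V''\big(s\nabla\phi_t(e)+(1-s)\nabla\phi'_t(e)\big)\,ds$.

\subsubsection{De Giorgi--Nash--Moser regularity}
We use the lattice form of the classical H\"older estimate. It is the iterated form of the oscillation inequality~\cite[Proposition~3.4]{DD}; see also~\cite[Theorem~2.4]{ACS}. Here $\osc w:=\max w-\min w$.

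\begin{proposition}\label{p.nash}
There are $\beta>0$ and $C_0<\infty$, depending only on $d,c_-,c_+$, such that for all integers $1\leq\ell\leq R$ and every $w$ caloric in $Q_R(z)$,
\[
\osc_{Q_\ell(z)}w\leq C_0\Big(\frac\ell R\Big)^\beta\max_{Q_R(z)}|w| .
\]
\end{proposition}

\subsubsection{Bounded differences}
Let $F$ be a function of finitely many independent variables, which changes by at most $b_i$ when only the $i$-th variable is changed. The Azuma--Hoeffding inequality~\cite{McD} states that
\begin{equation}\label{e.azuma}
\E\big[e^{\theta(F-\E F)}\big]\leq\exp\Big(\frac{\theta^2}8\sum_ib_i^2\Big),\qquad\theta\in\R .
\end{equation}

\section{A general coupling statement}\label{s.coupling}

\subsection{Contraction of the dynamics}

\begin{lemma}\label{l.contract}
Let $\Lambda\subseteq\Lambda_{4L}$. Suppose that $\phi,\phi'$ solve~\eqref{e.sde} in $\Lambda$ from time $s$ on, with the same Brownian motions and with fields $\eta,\eta'$. Then, with $K:=CL^2\ln(2L)$, for all $t\geq s$,
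\[
\|\phi_t-\phi'_t\|_1\leq CL^{d/2}e^{-c(t-s)/L^2}\|\phi_s-\phi'_s\|_1+K\sum_{x\in\Lambda}|\eta(x)-\eta'(x)| .
\]
\end{lemma}

\begin{proof}
Let $\a$ be the environment in~\eqref{e.diff}. Let $P_{s,t}$ be the solution operator of $\partial_tu=\nabla\cdot\a\nabla u$ in $\Lambda$, with $u=0$ outside $\Lambda$. Its generator has nonnegative off-diagonal entries and nonpositive column sums, so $P_{s,t}$ is a contraction of $\ell^1$. By the Poincar\'e inequality in $\Lambda_{4L}$,
\[
\partial_t\|u\|_2^2=-2\sum_e\a(t,e)|\nabla u(t,e)|^2\leq-cL^{-2}\|u\|_2^2 .
\]
Since $\|u\|_2\leq\|u\|_1\leq|\Lambda|^{1/2}\|u\|_2$, we obtain
\[
\|P_{s,t}\|_{\ell^1\to\ell^1}\leq\min\big(1,\,CL^{d/2}e^{-c(t-s)/L^2}\big).
\]
The integral of the right side over $s\in(-\infty,t]$ is at most $CL^2\ln(2L)$. The lemma now follows from Duhamel's formula for~\eqref{e.diff}.
\end{proof}

The lemma lets us couple all boxes at once by starting the dynamics in the remote past. For each box $\Lambda$, enlarge the probability space by a surface $\xi_\Lambda$ whose law given $(\eta,B)$ is $\mu^\eta_\Lambda$. Let $\phi^n$ solve~\eqref{e.sde} with $\phi^n_{-n}=\xi_\Lambda$. Given $\eta$, each $\phi^n_t$ has law $\mu_\Lambda^\eta$. By Lemma~\ref{l.contract} with $s=-n$,
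\[
\E\Big[\sup_{t\geq-n/2}\|\phi_t^{n+1}-\phi_t^n\|_1\,\Big|\,\eta\Big]
\]
decays exponentially in $n$. Hence $\phi^n$ converges almost surely, locally uniformly in time. The limit $(\phi_{\Lambda,t})_{t\in\R}$ solves~\eqref{e.sde}, and given $\eta$ it has law $\mu^\eta_\Lambda$ at each time. We write $\phi_\Lambda:=\phi_{\Lambda,0}$.

\subsection{A fluctuation estimate for box sums}

\begin{lemma}\label{l.sums}
Let $S_L(t):=\max_{\Lambda\in\B_L}[\phi_{\Lambda,t}]_L$. For all $L\geq1$ and $t\in\R$,
\[
\E\big[S_L(t)^2\big]\leq CL^{d+4}\ln^3(2L).
\]
\end{lemma}

\begin{proof}
Fix $\Lambda\in\B_L$ and a box $D\subseteq\Lambda_L$, and set
\[
U(\phi):=\sum_{x\in D}\phi(x),\qquad F(\eta):=\langle U\rangle_{\mu^\eta_\Lambda}.
\]
Given two deterministic fields $\eta,\eta'$, apply Lemma~\ref{l.contract} to dynamics started from $\mu^\eta_\Lambda$ and $\mu^{\eta'}_\Lambda$. Taking expectations and letting $t\to\infty$ gives
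\begin{equation}\label{e.lip}
|F(\eta)-F(\eta')|\leq K\sum_{x\in\Lambda}|\eta(x)-\eta'(x)| .
\end{equation}
This inequality controls both the thermal and the disorder fluctuations.

First, tilting $\mu^\eta_\Lambda$ by $e^{\theta U}$ amounts to adding $\theta\lambda^{-1}\mathbf 1_D$ to the field. By~\eqref{e.lip}, for all $\theta\in\R$,
\[
\ln\langle e^{\theta U}\rangle_{\mu^\eta_\Lambda}=\int_0^\theta F(\eta+s\lambda^{-1}\mathbf 1_D)\,ds\leq\theta F(\eta)+\frac{K|D|}{2\lambda}\,\theta^2 .
\]

Second, condition on $|\eta|:=(|\eta(x)|)_{x\in\Zd}$. The variables $\eta(x)$ are then independent and uniform on $\{\pm|\eta(x)|\}$. As $V$ is even, $F$ is odd, so its conditional mean is zero. By~\eqref{e.lip}, changing the sign of $\eta(x)$ changes $F$ by at most $2K|\eta(x)|$. Combining~\eqref{e.azuma} with the previous display yields
\[
\E\big[e^{\theta U(\phi_{\Lambda,t})}\,\big|\,|\eta|\big]\leq e^{\theta^2\sigma^2/2},\qquad
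\sigma^2:=\sum_{x\in\Lambda_{4L}}\big(\lambda^{-1}K+K^2\eta(x)^2\big).
\]
Thus $U(\phi_{\Lambda,t})^2$ exceeds $u$ with conditional probability at most $2e^{-u/(2\sigma^2)}$.

There are $N\leq CL^{2d+2}$ pairs $(\Lambda,D)$, and $\sigma$ is the same for all of them. By a union bound,
\[
\E\big[S_L(t)^2\,\big|\,|\eta|\big]\leq\int_0^\infty\min\big(1,2Ne^{-u/(2\sigma^2)}\big)\,du=2\sigma^2\big(1+\ln(2N)\big).
\]
It remains to note that $\E[\sigma^2]\leq CL^{d+4}\ln^2(2L)$.
\end{proof}

\subsection{Box sums control caloric functions}

\begin{lemma}\label{l.point}
Let $L\geq1$, let $w$ be caloric in $Q_L$, and set $A:=\int_{-L^2}^0[w(t,\cdot)]_L\,dt$. Then
\[
\max_{x\in\Lambda_{L/2}}|w(0,x)|\leq CL^{-d-2}A
\qquad\text{and}\qquad
\max_{e\in E(\Lambda_{L/2})}|\nabla w(0,e)|\leq CL^{-d-2-\beta}A .
\]
\end{lemma}

\begin{proof}
Choose an integer $0\leq r<L$ and a point $z=(t,x)\in Q_r$ which together maximise
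\[
M:=(L-r)^{d+2}|w(z)| .
\]
We claim that $M\leq CA$. Fix an integer $m=m(d,c_-,c_+)\geq1$ with $C_0m^{-\beta}\leq2^{-d-3}$, and set $\ell:=\lfloor(L-r)/(2m)\rfloor$.

Suppose that $\ell\geq1$, and let $R:=m\ell\leq(L-r)/2$. By maximality, $|w|\leq2^{d+2}|w(z)|$ on $Q_{r+R}$, which contains $Q_R(z)$. Proposition~\ref{p.nash} then gives
\[
\osc_{Q_\ell(z)}w\leq\tfrac12|w(z)| .
\]
So on $Q_\ell(z)$ the function $w$ has constant sign and $|w|\geq\frac12|w(z)|$. Summing over this cylinder gives $A\geq\frac12\ell^{d+2}|w(z)|$. Since $L-r\leq4m\ell$, we obtain $M\leq CA$.

Suppose instead that $\ell=0$, so that $L-r<2m$. Single sites are boxes and $Q_1(z)\subseteq Q_L$, so the equation gives $|\partial_sw(s,x)|\leq4dc_+[w(s,\cdot)]_L$ for $s\in[t-1,t]$. Therefore
\[
|w(z)|\leq\int_{t-1}^t\big(|w(s,x)|+|\partial_sw(s,x)|\big)\,ds\leq(1+4dc_+)A,
\]
and again $M\leq CA$.

By the claim, $|w|\leq CL^{-d-2}A$ on $Q_{\lfloor3L/4\rfloor}$. This proves the first inequality, and also the second when $L<4$. For $L\geq4$ and $y\in\Lambda_{L/2}$, the second follows from Proposition~\ref{p.nash} applied to the cylinders $Q_1(0,y)\subseteq Q_{\lfloor L/4\rfloor}(0,y)\subseteq Q_{\lfloor3L/4\rfloor}$.
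\end{proof}

\subsection{Comparison of two boxes}
Define
\[
X_L:=\max_{\Lambda,\Lambda'\in\B_L}\ \max_{x\in\Lambda_{L/2}}|\phi_\Lambda(x)-\phi_{\Lambda'}(x)|,\qquad
Y_L:=\max_{\Lambda,\Lambda'\in\B_L}\ \max_{e\in E(\Lambda_{L/2})}|\nabla\phi_\Lambda(e)-\nabla\phi_{\Lambda'}(e)|,
\]
where an empty maximum is zero.

\begin{proposition}\label{p.coupling}
For every $L\geq1$,
\[
\E[X_L^2]\leq CL^{4-d}\ln^3(2L)\qquad\text{and}\qquad\E[Y_L^2]\leq CL^{4-d-\beta}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda,\Lambda'\in\B_L$. By~\eqref{e.diff}, the function $w(t,\cdot):=\phi_{\Lambda,t}-\phi_{\Lambda',t}$ is caloric in $Q_L$, and $[w(t,\cdot)]_L\leq2S_L(t)$. Lemma~\ref{l.point} gives
\[
X_L+L^\beta Y_L\leq CL^{-d-2}\int_{-L^2}^0S_L(t)\,dt .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{l.sums}, the second moment of the right side is at most $CL^{-2d}\cdot L^{d+4}\ln^3(2L)$. For $Y_L$, use also $\ln^3(2L)\leq CL^\beta$.
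\end{proof}

\section{Translation-covariant Gibbs states}\label{s.proofs}

\subsection{Proof of Theorem~\ref{t.grad}}
Let $T_L:=\sum_{k\geq0}Y_{2^kL}$. Since $d\geq4$, Proposition~\ref{p.coupling} and Minkowski's inequality give
\begin{equation}\label{e.tail}
\E[T_L^2]\leq CL^{4-d-\beta}.
\end{equation}

\emph{Convergence.} Almost surely $T_1<\infty$. Both $\Lambda_{2^k}$ and $\Lambda_{2^{k+1}}$ belong to $\B_{2^k}$, so $\nabla\phi_{\Lambda_{2^k}}$ converges on every edge. The limit $\chi_\infty$ lies in $\X$, which is closed under pointwise limits.

Fix $y\in\Zd$. For large $L$, choose $k$ with $\frac32\cdot2^k\leq L<3\cdot2^k$. Then $y+\Lambda_L\in\B_{2^k}$ as soon as $2^{k-1}\geq|y|$. Since $Y_{2^k}\to0$, we conclude that almost surely, for every $y$,
\[
\nabla\phi_{y+\Lambda_L}\longrightarrow\chi_\infty\quad\text{on every edge, as }L\to\infty .
\]
Condition on $\eta$ and use dominated convergence. For almost every $\eta$ and every $y$, the measures $\mu^\eta_{y+\Lambda_L,\nabla}$ converge weakly to the conditional law of $\chi_\infty$, which does not depend on $y$. We define $\mu^\eta_\nabla:=\lim_L\mu^\eta_{\Lambda_L,\nabla}$ for every field $\eta$ for which this limit exists.

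\emph{Quantitative convergence.} Telescoping along $L,2L,4L,\dots$ gives
\[
\max_{e\in E(\Lambda_{L/2})}|\nabla\phi_{\Lambda_L}(e)-\chi_\infty(e)|\leq T_L .
\]
Let $\kappa^\eta$ be the law of $(\nabla\phi_{\Lambda_L},\chi_\infty)$ given $\eta$. Then~\eqref{e.rate1} follows from~\eqref{e.tail}.

\emph{Translation covariance.} For almost every $\eta$ and every $y$,
\[
\mu^{\tau_y\eta}_{\Lambda_L,\nabla}=(\tau_y)_*\mu^\eta_{-y+\Lambda_L,\nabla}\longrightarrow(\tau_y)_*\mu^\eta_\nabla .
\]
Hence $\mu^{\tau_y\eta}_\nabla$ is defined and equals $(\tau_y)_*\mu^\eta_\nabla$.

\emph{DLR equation.} Let $\Lambda$ be finite and $f\in C_b(\X)$. The map $\psi\mapsto\int f(\nabla\phi)\,\mu^{\eta,\psi}_\Lambda(d\phi)$ is bounded, and it is continuous by dominated convergence. It depends only on the values of $\psi$ in some box, and it is unchanged when a constant is added to $\psi$. It therefore equals $g(\nabla\psi)$ for some $g\in C_b(\X)$. When $\Lambda\subseteq\Lambda_L$, conditioning on the heights outside $\Lambda$ shows that $f$ and $g$ have the same integral under $\mu^\eta_{\Lambda_L,\nabla}$. Letting $L\to\infty$ gives the DLR equation. \qed

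\subsection{Proof of Theorem~\ref{t.height}}
Now let $T_L:=\sum_{k\geq0}X_{2^kL}$. Since $d\geq5$, Proposition~\ref{p.coupling} and Minkowski's inequality give
\[
\E[T_L^2]\leq CL^{4-d}\ln^3(2L).
\]
The preceding proof applies with heights in place of gradients. Almost surely, for every $y$, the surfaces $\phi_{y+\Lambda_L}$ converge pointwise to a limit $\phi_\infty$ which does not depend on $y$, and $\max_{\Lambda_{L/2}}|\phi_{\Lambda_L}-\phi_\infty|\leq T_L$. Conditioning on $\eta$ gives the weak convergence and~\eqref{e.rate2}. Translation covariance follows from $\mu^{\tau_y\eta}_{\Lambda_L}=(\tau_y)_*\mu^\eta_{-y+\Lambda_L}$. The DLR equation passes to the limit because $\psi\mapsto\int f\,d\mu^{\eta,\psi}_\Lambda$ belongs to $C_b(\Omega)$ whenever $f$ does. \qed

\end{document}
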